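\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim}{Claim}

\def\R{\mathbb{R}}
\def\one{\boldsymbol{1}}
\def\dist{\operatorname{dist}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\clip}[1]{\langle #1\rangle}

\begin{document}

\title{Envy-free division of a partly burnt cake is PPA-$p$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ players value a cake through additive measures that may be negative on some parts. When $n$ is a prime power, the cake can be divided into $n$ connected pieces in an envy-free manner. This was proved by Meunier and Zerbib for primes and for $n=4$, and by Avvakumov and Karasev in general. Meunier and Zerbib asked whether such a division can be found by path-following, that is, whether the problem belongs to the class PPAD, as it does for positive measures. We prove that, for every prime $p$, finding an envy-free division when the number of players is a power of $p$ is complete for PPA-$p$, the class of search problems solved by counting modulo $p$. This holds for explicitly given piecewise constant densities, even if all but forty of them are positive. The main step is the construction of a cake whose players check a counting argument modulo their own number.
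\end{abstract}

\maketitle

\section{Introduction}

We consider the following cake-cutting problem. The cake is a segment, and each of $n$ players has a piecewise constant \emph{density} on it, given by rational breakpoints and rational values of any sign. The value of an interval for a player is the integral of her density. A \emph{division} consists of $n-1$ cuts, not necessarily distinct, together with a bijection between the players and the $n$ resulting \emph{pieces}, some of which may be empty. It is \emph{envy-free} if no player values another piece more than her own.

An envy-free division exists whenever $n$ is a prime power~\cite{AK}. Our main result determines the complexity of finding one.

\begin{theorem}\label{main}
Let $p$ be a prime. Finding an envy-free division, in instances whose number of players is a power of $p$, is PPA-$p$-complete. It remains so if all but $40$ players have positive densities.
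\end{theorem}

The number of players has to be part of the input, since for fixed $n$ the problem is solved by polynomially many linear programs. The theorem also holds if an envy $\varepsilon$, written in binary, is tolerated. We do not know whether it holds for inverse polynomial $\varepsilon$.

When every player prefers something to nothing, envy-free divisions exist for all $n$ by the theorem of Stromquist~\cite{St} and Woodall~\cite{Wo}. Computing one is PPAD-complete. This was shown by Deng, Qi, and Saberi~\cite{DQS} for preferences given by circuits, by Hollender and Rubinstein~\cite{HR} for four players with general valuations, and recently by Kawase, Roy, and Sanpui~\cite{KRS} for nonnegative piecewise constant densities. Segal-Halevi~\cite{SH} introduced the partly burnt cake and proved existence for three players. Meunier and Zerbib~\cite{MZ} settled the cases where $n$ is a prime or $4$. Avvakumov and Karasev~\cite{AK} extended their theorem to prime powers, and showed that for general preferences it fails for every other $n$.

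Meunier and Zerbib asked for a path-following proof, and left open whether the problem lies in PPAD. Theorem~\ref{main} shows that the prime-power form of their theorem has no such proof, even for additive valuations, unless PPA-$p$ equals PPAD for every $p$. These classes are different relative to an oracle~\cite{GKSZ}. So the divisibility argument in the existence proofs cannot be avoided, and the complexity of the problem depends on which prime divides the number of players.

Few problems without a circuit in their input are known to be complete for these classes. For $p=2$, they include consensus-halving and necklace splitting~\cite{FG}. For odd $p$, G\"o\"os, Kamath, Sotiraki, and Zampetakis~\cite{GKSZ} found one based on the Chevalley--Warning theorem. Filos-Ratsikas, Hollender, Sotiraki, and Zampetakis~\cite{FHSZ} gave complete topological problems, described by circuits, as a step toward completeness results in fair division. Theorem~\ref{main} is such a result, for every prime.

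Our main step is Theorem~\ref{planar}, stated and proved in Section~\ref{sec:cake}. It encodes in a cake a planar zero-finding problem in which one loop is repeated $n$ times along the boundary. That problem is a variant of the polygon Borsuk--Ulam problem of~\cite{FHSZ}. The cake has $n-1$ cells and almost all pieces are as long as a cell, so there is one cut too many. The resulting short piece can sit in $n$ places, and these $n$ families of divisions meet when it becomes empty. Each family will carry one copy of the loop. There are two difficulties. The short piece travels through the very players who perform the computation, so the computation must tolerate faults. Moreover, two adjacent positions of the short piece must be told apart, although the two divisions differ in a single cut. For the first difficulty we use redundancy, an idea that goes back to von Neumann~\cite{vN} and is used against stray cuts in~\cite{FG}. The second is dealt with by counting players (Lemma~\ref{count}).

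\subsection*{Complexity classes}
The class PPA-$p$ was defined by Papadimitriou~\cite{Pa}. We only use the fact that the following two problems are complete for it under polynomial-time reductions \cite[Theorem~1 and Lemma~1]{Ho}; see also~\cite{GKSZ}.
\begin{itemize}
\item \textsc{Partition-mod-$p$}. Given an interval $X$ of integers with $|X|\equiv1\pmod p$ and a map $X\to X$ computed by a circuit, find an element that is not on a cycle of length $p$.
\item \textsc{Imbalance-mod-$p$}. Given a directed graph of bounded degree, described by circuits, and a vertex whose outdegree and indegree differ modulo $p$, find another such vertex.
\end{itemize}

\section{A cake that counts its players}\label{sec:cake}

The purpose of this section is to state and prove the reduction from the planar problem. The number $n$ need not be a prime power here.

\subsection{Statement}
A continuous map $H$ from $[0,1]\times[0,n]$ to the closed unit disc of $\mathbb C$ is \emph{admissible} if
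\begin{enumerate}[label=(\roman*)]
\item the path $\gamma(T)=H(0,T)$ satisfies $|\gamma(T)|=1$, $\gamma(0)=1$, and $\gamma(T+1)=\gamma(T)$;
\item $H(1,T)=-1$, $\Im H(\sigma,0)\geq0$, and $\Im H(\sigma,n)\leq0$ for all $\sigma$ and $T$.
\end{enumerate}
A map on a box has \emph{size} $s$ if, for some $q$, it is $2^q$-Lipschitz and is evaluated within $1/100$ on the grid of mesh $2^{-q-10}$ by a given Boolean circuit with $s$ gates, inputs included.

\begin{theorem}\label{planar}
There is a constant $C$ with the following property. Given an admissible map $H$ of size $s\geq2$ with $n\geq s^C$, one can construct in time polynomial in $n$ an instance with $n$ players, all but $40$ of them with positive densities, such that every envy-free division yields in polynomial time a point where $|H|\leq1/2$.
\end{theorem}

\subsection{The instance}
Throughout the section $n$ is large and $O(\cdot)$ hides absolute constants. Put
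\begin{gather*}
N=n-1,\quad m=\lfloor N/2\rfloor,\quad \delta=10^{-3},\quad g=1/n,\quad t_0=g/N,\quad w=t_0/10,\\
r_0=n^{-4},\quad \omega=n^{-6},\quad \nu=n^{-8},\quad \eta=n^{-10},\quad \epsilon=2^{-n^3},\quad R=10^7,\\
b_k=3g+(k-m-\tfrac12)t_0,\quad a_k=b_k-10g,\quad c_k=b_k-6g.
\end{gather*}
Put also $\rho_k=1+k/n$ for $0<k<N$ and $\rho_0=\rho_N=0$. We write $u\approx v$ for $u=v+O(\nu)$. Quantities bounded by $\epsilon2^{O(n^2)}$ are \emph{negligible} and will be omitted. The point of an interval $I$ nearest to $u$ is denoted by $\clip{u}_I$, and by $\clip u$ when $I=[-1,1]$.

An \emph{atom} is a mass spread uniformly over an interval of length $\epsilon^3$. A \emph{team} is a set of players with the same density. In an envy-free division all members of a team receive the same value, which we call its \emph{level}.

\subsubsection*{The cake}
We fix \emph{stations} $P_0<\dots<P_N$. They bound $N$ \emph{cells}, of length $1$ unless stated otherwise. The cake is $[P_0+g,P_N-g]$. In a run of unit cells, the \emph{phase} of a point is its signed distance to the nearest station.

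There is a \emph{left home} within the first $N/10$ cells and a \emph{right home} within the last $N/10$. Each consists of the following \emph{compartments}, from left to right:
\begin{itemize}
\item eleven pairs, each made of a \emph{fixed alarm} and a \emph{movable alarm}, of two cells each;
\item four \emph{ports}, of one cell each;
\item three \emph{rungs}, of one cell each.
\end{itemize}
Every movable alarm and every port is flanked by two \emph{driver cells} of length $0.99$, and the stations between these two cells are \emph{movable}. Every compartment, with its driver cells, is preceded and followed by a \emph{stretch}. This is a run of unit cells divided into $R$ \emph{checkpoints} of $100$ cells each. The four ports and the second cells of the eleven movable alarms are the fifteen \emph{posts} of the home.

Between the homes we reserve $O(\sqrt n)$ consecutive cells for the computation. We also reserve $10^4$ consecutive cells, of which every tenth is \emph{elastic} and has length $0.9$.

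\subsubsection*{Gadgets}
A \emph{gadget} $G$ is a team of at least two players. It has a small parameter $\epsilon_G$, a base length $\ell_G$, and an atom of mass $1-\epsilon_G\ell_G$ called its \emph{bead}. Apart from the bead, its density is $\epsilon_G$ within distance $2$ of the bead and $1+\epsilon_Gh'$ elsewhere. Here $h\geq0$ is a continuous piecewise linear function supported on intervals of length at most $1-10^{-10}$, the \emph{sensors} of $G$. All sensors are at distance at least $4$ from each other and from all beads, and beads are more than $3/2$ apart. Unless stated otherwise, $\epsilon_G=\epsilon$.

Each elastic cell has a gadget with two players, no sensor, $\epsilon_G=\epsilon^2$, and $\ell_G=0.9$. Their beads are alternately at distance $0.3$ and $0.5$ from the left end of the cell. Each driver cell has a gadget with $\ell_G=0.98$ and a bead in the middle of the cell. Each end of the cake carries the bead of a gadget with $\ell_G=0$. The sensors of these gadgets, and the remaining gadgets, are specified in the proof of Lemma~\ref{computer}.

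\subsubsection*{Wild players}
Forty players, called \emph{wild}, have densities of both signs.

There are two teams of two \emph{selectors}. The first is in charge of the indices $1\leq k\leq m$ and the second of $m<k<N$. The \emph{zone} of $k$ is $[P_k+a_k-w,\,P_{k+1}+a_{k+1}-w]$. A team has density $0$ on its zones, density $1$ elsewhere, and an atom $-10$ at each endpoint of its zones. In its zone $k$ it has atoms $0.3$, $0.4$, $0.7$, $-0.3$ at the points $P_k+a_k+w$, $P_k+c_k$, $P_k+b_k-w$, $P_k+b_k+w$. Let
$$\Lambda_k=\big([a_k-w,a_k+w]\times[b_k-w,\infty)\big)\cup\big([a_k-w,c_k]\times[b_k-w,b_k+w]\big).$$
A piece $[P_k+x',P_k+y']$ contained in zone $k$ is \emph{selected at $k$} if $(x',y')\in\Lambda_k$. To this team, a piece interior to the zone is worth at least $1.1$ when $(x',y')$ is interior to $\Lambda_k$, and at most $0.8$ when it is outside.

There are two teams $A$ and $B$ of three \emph{carriers}, which own the left and the right home respectively. Their density is $-\rho_k$ within distance $0.4$ of $P_k$ for $0<k<N$, it is $0$ within distance $5g$ of the ends of the cake, and it is $-1$ elsewhere. In its own home, a team replaces this density on certain \emph{pockets}, each bounded by two atoms $-1000$. For a fixed alarm let $Q$ be its left station. For a movable alarm or a port let $Q$ be its left station plus $3\delta$.
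\begin{itemize}
\item An alarm of the $u$th pair has the pocket $[Q+\delta,Q+2-\tau_u]$, where $\tau_u=\delta+un^{-9}$. The density is $\delta/10$, and there is an atom $100$ at $Q+1-\tau_u$.
\item A port has the pocket $[Q-5\delta,Q+1+5\delta]$. The density is $11$ up to $Q+5\delta$ and $10$ afterwards, and there is an atom $-10-5\delta$ at $Q+1/2$.
\end{itemize}
Thus, for $|\psi|,|\psi'|<5\delta$,
\begin{equation}\label{port}
\text{the piece }[Q+\psi,Q+1+\psi']\text{ of a port is worth }-\psi-10(\psi-\psi').
\end{equation}

There are two teams $M_A$ and $M_B$ of fifteen \emph{markers}, attached to the left and the right home respectively. A team has density $1$. In its home it has an atom $10\eta$ in the middle of each post, and atoms $3\eta$, $2\eta$, $\eta$ in the middles of the three rungs. Moreover $M_B$ has \emph{wells} at $P_k+c_k$ and at $P_{k-1}+b_k$ for $1\leq k\leq m$, and $M_A$ has such wells for $m<k<N$. A well at a point near $P_j$ consists of a negative atom at distance $w$ before the point and the opposite atom at distance $w$ after it, of absolute mass $100\eta+1-(P_{j+1}-P_j)$.

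All remaining players, at least $0.9n$ of them, are \emph{fillers} with density $1$.

\subsubsection*{States}
The gadgets will maintain a \emph{state}
$$z=(\sigma,t,\ell,\alpha,\beta,\kappa_A,\kappa_B)\in\Omega=[-\delta/2,2]\times[-1+3g,1-3g]\times[-5,5]\times[0,3]^4.$$
We use the following functions of the state:
\begin{gather*}
x=\tfrac12(t-\ell),\qquad y=\tfrac12(t+\ell),\qquad \bar x=\clip x_{[-1+1.1g,\,g]},\qquad \bar y=\clip y_{[-g,\,1-1.1g]},\\
\sigma_A=\sigma+\max(0,-t/t_0),\qquad \sigma_B=\sigma+\max(0,t/t_0),\qquad r=\max(|\sigma|,|\ell|,\alpha,\beta),\\
d_A=\big\langle3\delta-\sigma_A-\clip x_{[-\delta,\delta]}\big\rangle_{[0,4\delta]},\qquad d_B=\big\langle3\delta-\sigma_B-\clip y_{[-\delta,\delta]}\big\rangle_{[0,4\delta]}.
\end{gather*}
In the divisions that matter, $x$ and $y$ are the phases of the cuts before and after the short piece, $\ell$ is its length, and $\sigma_A,\sigma_B$ set the levels of the carriers. The left home is \emph{at rest} if $d_A=0$, which is the case when $\sigma_A\geq4\delta$; similarly for the right home.

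\subsubsection*{The vector field}
Let $\chi(u)=\clip{\frac12+n^7u}_{[0,1]}$. We combine three maps from $\Omega$ to the unit disc.

In the $(x,y)$-plane, \emph{door} $k$ is the point $(c_k,b_k)$ for $0<k<N$, door $0$ is $(-1+2g,2g)$, and door $N$ is $(-2g,1-2g)$. The polygonal line $\Gamma_k$ goes from door $k$ to $(c_k+w,b_k)$, $(-3g,2g)$, or $(-2g,3g)$ in these three cases. It continues to the point $(t,\ell)=(\mp t_0,g)$ and ends at $(t,\ell)=(\mp t_0,r_0/10)$, the upper sign being used for $k\leq m$. For $k<N$ it is a graph $y=\Gamma_k(x)$, and we put $\xi_k=y-\Gamma_k(x)$, extending the first and last segments. Likewise $\xi_N=x-\Gamma_N(y)$.

For $k\leq m$, the \emph{wire} $W_k$ is the set of states with $\beta=0$ such that
\begin{itemize}
\item either $(x,y)\in\Gamma_k$ and $\sigma=-\rho_k\ell$,
\item or $(x,y)$ is door $k$, $-\rho_k\ell\leq\sigma\leq1$, and, if $0<k<N$, $\kappa_B\geq2$.
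\end{itemize}
For $k>m$, replace $\beta,\kappa_B$ by $\alpha,\kappa_A$. The $\omega$-neighborhoods of the wires are pairwise disjoint. Put
$$E_{\rm wire}=1+\sum_{k=0}^N\clip{2-2\dist(z,W_k)/\omega}_{[0,1]}\,\big(\gamma(\chi(\xi_k))-1\big).$$

Let $K$ be a large absolute constant, fixed in the proof of Lemma~\ref{hub}. With $\Delta=\max(0,|\sigma|-2|\ell|)$, put
\begin{gather*}
\Psi=K^2(\alpha-\beta)+K\clip{\sigma_A-\sigma_B}_{[-\Delta,\Delta]}+\sigma+\Big(1+\frac{m+1/2}{n}\Big)\ell,\\
E_{\rm hub}=\gamma\big(\chi(t+t_0\clip{\Psi/\omega})\big).
\end{gather*}
Finally put $E_{\rm top}=H(\max(0,\sigma-1),T)$, where
$$T=\chi(y-2g)+\sum_{k=1}^{N-1}\chi\big(\min(x+10g,y)-b_k\big)+\chi(x+2g).$$

The map $E$ equals $E_{\rm hub}$ for $r\leq r_0$, it equals $E_{\rm wire}$ for $r\geq2r_0$ and $\sigma\leq1/2$, and it equals $E_{\rm top}$ for $\sigma\geq1$. In between we interpolate linearly, in $r$ and in $\sigma$ respectively. In each of the two sums, the only term that has to be computed is found by rounding $y$, $x$, or $\sigma/\ell$. Hence the size of $E$ is polynomial in $s$.

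\subsection{Preliminaries}
Fix an envy-free division. Let $L=1+\epsilon^2D$ be the largest length of a piece. A gadget $G$ of level $u$ has \emph{reading} $(u-L)/\epsilon_G$ and \emph{command} $\ell_G+(u-1)/\epsilon_G$.

\begin{lemma}\label{gadget}
Every team other than $A$ and $B$ has level at least $L$, and $|D|\leq1$. The following hold for every gadget $G$.
\begin{enumerate}[label=(\alph*)]
\item A piece containing the bead has length at most the command. A piece held by $G$ has length at least the command if it meets the bead, and length $L$ otherwise.
\item The reading lies in $[0,\max h]$. It is at most $S$ if fewer than $|G|-1$ pieces of length at least $1/2$ end where $h>S$. It is at least $S$ if more than $|G|$ pieces, none held by a wild player, end where $h\geq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every filler holds a piece of length $L$, so $1-O(1/n)\leq L\leq1.2$. Every team other than $A$ and $B$ values one of these pieces at its length, so its level is at least $L$. Part (a) follows from the definition of the command. A piece held by $G$ that meets the bead contains more than half of it, so there is at most one such piece. This gives the upper bounds in (b). For the lower bound, with $S>0$, one of the given pieces is not held by $G$. It meets no bead, so it has length $L$ and starts outside the sensors. It is thus worth at least $L+\epsilon_GS$ to $G$.

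The elastic gadgets have reading $0$ and command $0.9+D$. Suppose $D>1$. Then the pieces fall short of length $1$ by at most $45$ in total: $40$ for the wild players, $2$ for the ends, and less than $3$ for the other beads. This is impossible, since the cake is shorter than $n-100$. Suppose $D<-1$. Then $L<1$ and every elastic bead is cut. The gaps between these beads are alternately $10.1$ and $9.7$, so they need at least $11$ and $10$ pieces. Adding the rest of the cake, we get more than $n+400$ pieces.
\end{proof}

In particular, the command of a gadget with $\epsilon_G=\epsilon$ is its base length plus its reading.

If no piece held by a wild player meets the $i$th checkpoint of a stretch, all cuts in that checkpoint have the same phase $\theta$. For $|x|\leq1/50$, let $\alpha^i$ be the maximum of $|\theta-x|$ over the stretches of the left home, truncated at $1/50$. Let $\kappa_A^i=\clip{(\theta-\theta')/\eta}_{[0,3]}$, where $\theta$ and $\theta'$ are the phases just before and just after the first rung; we use this only when they are $O(g)$. Define $\beta^i$ and $\kappa_B^i$ in the same way from $y$ and the right home.

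\begin{lemma}\label{computer}
The gadgets can be chosen so that every envy-free division determines, in polynomial time, a state $z$ and a nonempty set of \emph{good} indices $i\leq R$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Up to $\eta$, the commands at the two ends of the cake are $1-g+\bar x$ and $1-g-\bar y$. Those of the first and second driver cells of a compartment are $0.99+d$ and $0.99-d$, where $d$ is $d_A$ in the left home and $d_B$ in the right one.
\item No piece held by a wild player meets a checkpoint of good index. Up to $2\eta$, the coordinate $\alpha$ lies between the smallest and the largest $\alpha^i$ with $i$ good. The same holds for $\beta$, $\kappa_A$, and $\kappa_B$.
\item Assign the \emph{forces} $\Re E(z)$, $\Im E(z)$, and $-\clip{D/\eta}$ to the coordinates $\sigma$, $t$, and $\ell$. Each force is at most $1/10$ unless its coordinate is within $2^{-n}$ of its maximum, and at least $-1/10$ unless it is within $2^{-n}$ of its minimum.
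\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{program} is a system of equations $y_v=f_v(y_{v'})+\tilde f_v(y_{v''})$, where the functions are piecewise linear with values in $[0,1]$ and slopes at most $2^{O(n)}$, and where a term may be replaced by an input. After affine rescaling, a program can add, multiply by constants, and take maxima and minima.

It can also evaluate $E$ within $1/50$, by the sampling method of~\cite{DGP} in the median form used in~\cite{FGHS}. Extend $E$ beyond $\Omega$ by projection, and shift the argument along the diagonal by $15$ multiples of a fifteenth of the mesh. Extract the bits of each sample by steep thresholds and simulate the circuit. Each of the seven coordinates is too close to a grid hyperplane in at most one sample, so the coordinatewise median of the results is accurate. If $C$ is large, all this takes at most $\sqrt n$ equations.

\emph{Running a program.} We place $R$ consecutive \emph{copies} in the cells reserved for the computation. Let $\lambda=n^{-11}$ and $a=n^{-13}$. Copy $i$ consists of a reference block, an entry bead, then three beads and a block for each variable $y_v$, and finally an exit bead. A block is a run of cells that contains sensors. All beads of the copy have phase $i/R$. Each of its sensors covers all phases except those within $1/(100R)$ of $i/R$, and we prescribe $h$ on the phases at distance at least $1/(50R)$ from $i/R$. A gadget \emph{reads} a block if it has two players and three sensors in that block, on which $h$ is the same $\lambda$-periodic function of the phase. By Lemma~\ref{gadget}(b), its reading is the value of this function at the phase of the block, provided that no wild player holds a piece there.

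The entry and exit gadgets read the phase $\theta$ of the reference block, and have commands $1-f(\theta)$ and $1-\lambda+f(\theta)$. Here $f$ is continuous with values in $[0,\lambda]$, and it equals the residue of $\theta-i\lambda/R$ modulo $\lambda$ unless this number is within $\lambda/(10R)$ of a multiple of $\lambda$. In that case we call $\theta$ exceptional. If $\theta$ is not exceptional, the phase after the entry bead is $i\lambda/R$ modulo $\lambda$. We then write the phase of block $v$ as $i\lambda/R-a(2v-2+y_v)$ modulo $\lambda$. The three gadgets that precede block $v$ read other blocks and have commands
$$1-af_v(y_{v'}),\qquad 1-a\tilde f_v(y_{v''}),\qquad 1-a(2-y_{v-1}),$$
the last one being omitted for $v=1$. They enforce the equation for $y_v$.

Inputs are obtained in the same way. A gadget may read a block of another copy. It may instead have its three sensors in the $i$th checkpoint of a stretch; one function supported near the stations and one supported away from them suffice to compute $\alpha^i$, $\beta^i$, $\kappa_A^i$, and $\kappa_B^i$. A gadget without sensors, with $\epsilon_G=2\epsilon^2/a$ and $\ell_G=1-a/2$, provides the input $(1-D)/2$.

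Call copy $i$ intact if it meets no piece held by a wild player and its reference phase is at distance at least $1/(10R)$ from $i/R$. No bead of an intact copy is cut. Its entry and exit beads remove a length $\lambda$ together, even if $\theta$ is exceptional, so the copy changes the phase by $O(n^{-12})$ modulo $\lambda$. Call $i$ good if copy $i$ is intact, $\theta$ is not exceptional, and no piece held by a wild player meets a checkpoint of index $i$. A good copy satisfies its equations, and all its inputs are correct except those read from copies that are not good.

At most $80$ copies meet a piece held by a wild player. The others form at most $81$ runs. Along a run the phase varies by $O(\lambda)$, so at most one of its copies is not intact. The intact copies thus form at most $162$ runs, each of which contains at most one exceptional phase. The checkpoints exclude at most $80$ further indices. So fewer than $500$ indices are not good.

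\emph{Agreeing on a state.} Copy $i$ stores a state $z^i$ and imposes, coordinatewise,
$$z^i=\clip{z^i+F^i}_\Omega,\qquad F^i=\frac1R\sum_{j=1}^R\clip{2^{n+1}(z^j-z^i)}+\frac{e^i}{10}.$$
The vector $e^i\in[-1,1]^7$ consists of the three forces, as evaluated at $z^i$, of $\clip{(\alpha^i-\alpha)/\eta}$, and of the three analogous terms.

Suppose that some coordinate has a spread of at least $2^{-n-1}$ over the good copies, with its minimum at $i$ and its maximum at $i'$. The equations give $F^i\leq0\leq F^{i'}$ in this coordinate. But each good $j$ contributes at least $1/R$ to $F^i-F^{i'}$, whence $F^i-F^{i'}\geq1-1500/R-1/5$, a contradiction. So the good copies agree within $2^{-n-1}$. Let $z$ be the state of one of them.

If a coordinate of $z$ is farther than $2^{-n}$ from its maximum, then $F^i\leq0$ in that coordinate for every good $i$. Sum over the good $i$. The terms with $j$ good cancel, so the average of $e^i$ is less than $1/100$. The same reasoning applies at the minimum. This proves (b) and (c).

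Finally, each gadget in (a) gets $1002$ players and one sensor in each copy, in a block that stores the required command. At most $1000$ pieces of length at least $1/2$ end in the sensors of the copies that are not good. So Lemma~\ref{gadget}(b) gives (a).
\end{proof}

The instance is now complete. It has polynomially many breakpoints, its numbers have polynomially many bits, and the gadgets and fillers have positive densities.

The \emph{regular length} of a piece is $L$, or the minimum of $L$ and the command if the piece meets a bead. Its \emph{deficiency} is its regular length minus its length. The piece is \emph{defective} if this exceeds $\nu$. By Lemma~\ref{gadget}, only wild players hold pieces of positive deficiency.

Shift the movable stations to the right by $d_A$ or $d_B$, and call the resulting points, with the other stations, the \emph{current stations}. Let $\pi$ be an increasing homeomorphism that sends the $k$th current station to $k$, with slope $1$ on unit cells and within $1/20$ of the current stations. From now on the phase of a point $X$ is $\pi(X)$ modulo $1$. The cuts $X_1\leq\dots\leq X_N$ have \emph{lifted phases} $\varphi_i=\pi(X_i)-i$, and we put $\varphi_0=\bar x$ and $\varphi_n=\bar y-1$. Let $\Phi$ be a function with derivative $1$ within $1/20$ of the integers and $0$ elsewhere.

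The beads of the elastic and driver cells are far from the stations, and for $D=0$ their commands are the current lengths of their cells. Lemma~\ref{gadget}(a) therefore gives the following, with errors whose sum over all pieces is $O(\nu)$.
\begin{enumerate}[label=(P)]
\item\label{P} If $D\leq\eta$, then $\Phi(\varphi_i)\leq\Phi(\varphi_{i-1})$ for all $i$. If $D\geq-\eta$, then $\Phi(\varphi_i)\geq\Phi(\varphi_{i-1})$ whenever the $i$th piece is not defective.
\end{enumerate}
There is one exception to the second statement. If the first piece has negligible length, the second piece may meet the bead at the end of the cake, and it then ends at a phase between $\bar x$ and $g$. We attribute this change of phase to the first piece, which is defective. We do the same at the other end.

We also record three direct consequences of the definitions.
\begin{enumerate}
\item[(S)] A piece held by a selector has length $L$ or is selected. A piece selected at $k$ starts at a phase in $[-8g-d,-2.4g-d]$, where $d\geq0$ is the shift of station $k$. If it is longer than $12g$, it starts at a phase below $-6g$.
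\item[(M)] A piece held by a marker has length at least $L-10\eta$, or it starts in a well near some $P_j$ and has length at least $P_{j+1}-P_j-110\eta$. If $|D|\leq\eta$, its deficiency is therefore $O(\eta)$, unless it starts in a well at the left end of a first driver cell in a home that is not at rest.
\item[(C)] A piece worth at least $-\delta$ to a carrier lies in one of her pockets, or avoids them and has length at most $2\delta$. In the second case we call it \emph{stray}.
\end{enumerate}

\begin{lemma}\label{rest}
The carriers of a home at rest hold pieces of length $L-O(\eta)$ in its alarms. Moreover $|D|\leq\eta$.
\end{lemma}

\begin{proof}
There are ten carriers and selectors, so one of the eleven pairs of alarms, with the stretch between them, meets none of their pieces. All deficiencies there are $O(\eta)$. If the phase in the fixed alarm is farther than $1.5\delta$ from $0$, its pocket contains a piece of length $L-O(\eta)$. Otherwise the pocket of the movable alarm does. This piece contains the atom $100$. Since a piece of length $e$ is never worth more than $100+\delta e/10$, the first statement follows.

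If $D<-\eta$, then $\ell\approx5$ by Lemma~\ref{computer}(c). So $\varphi_0=-1+1.1g$ and $\varphi_n=-1.1g$, which contradicts~\ref{P}.

If $D>\eta$, then $\ell\approx-5$, so $\varphi_0=g$ and $\varphi_n=-1-g$. For such $\ell$ we have $E=1$ whenever $\sigma\leq1/2$. Hence $\sigma>1/2$ and both homes are at rest. By \ref{P} and (M), only selected pieces can decrease $\Phi(\varphi_i)$. A selected piece starts before a station and ends at least $2g$ after it, so it takes a lifted phase above $-1$ to one that is at least $-1+2g$. The lifted phase therefore cannot reach $-1-g$.
\end{proof}

So $\Phi(\varphi_i)$ is nonincreasing, and it changes only across defective pieces.

\subsection{Proofs}
We now describe the divisions whose state lies where $E$ is not constant. Denote the levels of the carriers by $u_A$ and $u_B$. Suppose that $|x|\leq4g$ and that a port of the left home is covered by one piece whose endpoints have phases $x+O(e)$, where $\nu\leq e=O(r_0)$. By~\eqref{port},
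\begin{equation}\label{level}
\text{this piece is worth }\min(\sigma_A,3\delta-x)+O(e)\text{ to }A.
\end{equation}
In particular $u_A\geq-\delta$. If $\sigma_A\leq\delta/2$, a piece with such endpoints that covers a cell of an alarm contains an atom $-1000$. The same holds for $B$, with $y$ in place of $x$.

\begin{lemma}\label{tight}
Assume $u_A,u_B\geq-\delta$. Consider a run of consecutive pieces that covers all compartments of one home and none of the other. Suppose that its lifted phases are within $O(r_0)$ of a common value. Suppose that this value is congruent to $x\in[-3.1g,2g]$ for the left home, or to $y\in[-2g,3.1g]$ for the right home. Then no piece of the run is defective or selected.
\end{lemma}

\begin{proof}
We treat the left home; the other case is the same. By (S) no piece is selected. The wells at the fixed stations of this home have phases below $-3.3g$ or above $2.4g$. So by (M) and (C), the pieces not held by $A$ have deficiency $O(\eta)$. Let $\Pi$ be the piece of largest deficiency $e$, and suppose $e>\nu$.

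Suppose $\Pi$ lies on a port. Some other port is not held by $A$, and its phases differ from those of $\Pi$ by at most $3e+O(\eta)$. By \eqref{port} it is better than $\Pi$ by at least $7e-O(\eta)$, a contradiction.

So $\Pi$ lies on the second cell of a movable alarm, say the $u$th. Write the pieces on these cells as $[Q+1+\psi,Q+2+\psi']$. For $\Pi$ we have $\psi'\leq-\tau_u$, so the ports are worth more than $\delta/2$ by \eqref{port}. Hence every piece held by $A$ in an alarm meets the atom $100$, and if it is in the $v$th movable alarm it has $\psi\leq-\tau_v$.

If $A$ holds no piece in some later movable alarm $v$, then $\psi\leq-\tau_u-e+O(\eta)$ there. Otherwise let $v$ be the last movable alarm in which $A$ holds no piece; there $\psi\leq-\tau_{v+1}+O(\eta)$. In both cases the piece of alarm $v$ lies in its pocket, contains the atom, and has length $L-O(\eta)$. It is better than $\Pi$, a contradiction.
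\end{proof}

\begin{lemma}\label{hungry}
Suppose that all defective pieces are held by selectors, and that no home contains a selected piece unless it is at rest. Then $(\bar x,\bar y)=(x,y)$, and one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item There is no selected piece, and $\ell\approx1$.
\item There is exactly one selected piece, say at $k$, and $(x,y)$ is within $O(\nu)$ of the boundary of $\Lambda_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there is no selected piece, then $\Phi(\bar x)\approx\Phi(\bar y-1)$. This rules out $x>g$ and $y<-g$. It also rules out $x<\bar x$ and $y>\bar y$, since these would give $|t|>1-3g$. When $x$ is within $1/30$ of an integer we get $\ell\approx1$. For other $x$ we only get that $x$ and $y-1$ both lie in $(-1+1/40,-1/40)$; we include this possibility in (a), and it never occurs near a door or a wire.

Otherwise let the first selected piece be selected at $k$. It starts at phase $\bar x$ and ends at a phase between $2g$ and $1+a_k+w$. Modulo $1$, this range misses $[a_j-w,c_j]$ for every $j>k$, so there is no second selected piece. Thus one of the two selectors in charge of $k$ holds a piece worth at most $L$, and their level is $L$. The selected piece must then correspond to a boundary point of $\Lambda_k$. By~\ref{P}, $(\bar x,\bar y)$ is within $O(\nu)$ of that boundary, and neither coordinate is clipped.
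\end{proof}

A \emph{$k$-division} is a division with $\sigma\approx-\rho_k\ell$ and with exactly one defective piece, held by a carrier. This piece is the first one if $k=0$ and the last one if $k=N$. Otherwise its endpoints are $P_k+x$ and $P_k+y$, up to $O(\nu)$.

The next lemma distinguishes the positions of the short piece. The point is that moving it away from station $k$ changes the owners of two pieces, not only one.

\begin{lemma}\label{count}
Let $1\leq k\leq m$ and let $(x,y)$ be within $O(\omega)$ of door $k$. Suppose that there is exactly one defective piece, and that it precedes the compartments of the right home.
\begin{enumerate}[label=(\alph*)]
\item If it is selected at $k$ and held by a selector, then $\kappa_B\geq2-O(\nu)$.
\item If the division is an $i$-division with $i\neq k$, then $\kappa_B\leq1+O(\nu)$.
\end{enumerate}
The symmetric statement holds for $m<k<N$, with $\kappa_A$.
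\end{lemma}

\begin{proof}
The left home is at rest. Let $L+\mu$ be the level of $M_B$. The piece on the first rung of the right home has deficiency $\max(0,3\eta-\mu)$, and $\kappa_B$ measures this in units of $\eta$. The teams $B$ and $M_B$ have eighteen players together.

In case (a), the three players of $B$ hold posts. So at least three players of $M_B$ hold pieces that are not on posts. The only cut in a well of $M_B$ is the left end of the selected piece. Hence one of these three players receives at most $L+\eta$, and $\mu\leq\eta$.

In case (b), a piece $\Pi$ that covers a whole cell starts in a well of $M_B$. This is the well at $P_k+c_k$ if $i>k$, and the one at $P_{k-1}+b_k$ if $i<k$. The piece $\Pi$ does not end in a well. Suppose $\mu<2\eta$. If $\Pi$ were held by another team, it would be shorter than its cell by at most $11\eta$, and $M_B$ would envy it. (For $A$, compare with a movable alarm that is not held by $A$ and where no well is hit.) So $M_B$ holds $\Pi$, and likewise the first two rungs. A post not held by $B$ or $M_B$ would have length $L$, because $d_B>2\delta$ keeps its endpoints away from the wells, and it would be envied too. Finally $B$ holds the defective piece. This makes $1+2+15+1=19$ pieces for eighteen players. So $\mu\geq2\eta$.
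\end{proof}

\begin{lemma}\label{wire}
Suppose that $r\geq r_0$, that $\dist(z,W_k)\leq\omega$, and that $|\xi_k|\leq n^{-7}$. Then $\dist(z,W_k)=O(n^{-7})$. Moreover, the division is a $k$-division, or $(x,y)$ is within $O(n^{-7})$ of door $k$.
\end{lemma}

\begin{proof}
Let $k\leq m$; the other case is symmetric. We have $t\leq-t_0/2$, so the left home is at rest. We also have $-t_0\leq y\leq3.1g$, $\ell\geq r_0/20$, and $\beta\leq\omega$. By Lemma~\ref{computer}(b), for some good index all checkpoints of the right home have phase $y+O(\omega)$. The lifted phase decreases from $x=y-\ell$ to $y-1$, so it equals $y-1+O(\omega)$ from the first of these checkpoints on. By \eqref{level} and Lemma~\ref{tight}, no piece from there on is defective or selected. By (M) and Lemma~\ref{rest}, every defective piece is held by a selector or is a stray piece of $B$. There is at most one stray piece, since each lowers the lifted phase to about $-1$. So by \eqref{level}, $u_B\approx\sigma$ if $\sigma\leq\delta/2$, and $u_B>\delta/3$ otherwise.

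Suppose first that $B$ holds no defective piece. Then Lemma~\ref{hungry} applies. The line $\Gamma_k$ meets the line $\ell=1$ and the boundaries of the sets $\Lambda_j$ only at door $k$, so $(x,y)$ is within $O(n^{-7})$ of this door. Since $B$ does not envy the selected piece, or the first piece if $k=0$, we have $\sigma\geq-\rho_k\ell-O(\nu)$. Also $\beta\approx0$, and Lemma~\ref{count}(a) gives the condition on $\kappa_B$. So $\dist(z,W_k)=O(n^{-7})$.

Suppose now that $B$ holds a defective stray piece. If it is the first piece, all later cuts have phases in $[-g,3\delta]$, so by (S) no other piece is defective. The stray piece is then shorter than $5g$ and is worth $0$, and we have a $0$-division. If it is not the first piece, it lies at a station $i$ with $0<i<N$ and has length at least $\ell-O(\nu)$. So $\sigma\leq-\ell+O(\nu)$, which excludes $k=0$. For $k\geq1$ we have $x\geq-4g$, so again no other piece is defective, and we have an $i$-division.

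We thus have an $i$-division for some $i<N$. If $i\neq k$, then $|\sigma+\rho_k\ell|\geq\ell/n-O(\nu)$, which is much larger than $\omega$. So $z$ is close to the second part of $W_k$, and $k\geq1$. This gives $\kappa_B\geq2-\omega$, contradicting Lemma~\ref{count}(b). Hence $i=k$ and $\beta\approx0$.

It remains to check that $(x,y)$ does not lie beyond an end of $\Gamma_k$. At the door, we have $\ell\leq1+O(\nu)$ by~\ref{P} if $k=0$. If $k\geq1$ we have $x\geq c_k-O(\nu)$, since otherwise the selectors would envy the stray piece. Near the other end, $r_0\leq r\leq2\ell+O(\nu)$ gives $\ell\geq r_0/3$.
\end{proof}

Our last lemma deals with the states close to those of the divisions with an empty piece.

\begin{lemma}\label{hub}
The divisions with $r\leq2r_0$ and $|t|\leq2t_0$ fall into a \emph{left} and a \emph{right type}, with the following properties. A $k$-division has left type exactly when $k\leq m$. A division of left type satisfies $\Psi\geq r/(10n)-O(\nu)$, and it is a $k$-division for some $k$ if the left home is at rest. The symmetric statement holds for the right type, with $-\Psi$.
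\end{lemma}

\begin{proof}
Choose a good index with $\alpha^i\leq\alpha+2\eta$ and one cut in each of its checkpoints in the left home. Do the same for $\beta$ and the right home. These cuts split the cake into \emph{segments}, and each compartment lies in a segment of its own. The lifted phases of the chosen cuts are within $O(r_0)$ of $x$ or of $x-1$. So the lifted phase passes from the first value to the second in exactly one segment, which we call \emph{special}. By \eqref{level}, both carriers have level at least $-O(r_0)$. By Lemma~\ref{tight}, there is no defective piece in a home unless the special segment is on the side of that home.

Suppose that the special segment is the one between the homes, or is on the side of a home at rest. The first defective piece starts at phase $x$, or is an end piece. By (S) and (M) it is a stray piece, and the phases that remain allow no further defective piece. The value of the stray piece is $\min(u_A,u_B)\approx\sigma$. So we have a $k$-division.

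The type is left if the special segment precedes the one between the homes, or if it is that one and $k\leq m$. Otherwise it is right. By symmetry it remains to bound $\Psi$ for the left type. We then have $\beta\approx0$. If the special segment is the one between the homes, then $\Delta\approx0$ and $r\leq2\ell+O(\nu)$, so $\Psi\geq\ell/(2n)-O(\nu)$, as required.

Assume therefore that the special segment is farther to the left. The last chosen cut of the left home has phase $y+O(\nu)$, so $|\ell|\leq\alpha+O(\nu)$. Put $\alpha'=\alpha+\nu$.

\begin{claim}
We have $|\sigma|\leq O(\alpha')+\max(0,\sigma_A-\sigma_B)$.
\end{claim}

\begin{proof}
Recall that $\sigma=\min(\sigma_A,\sigma_B)$. The claim is clear if $\sigma_A\geq4r_0$, so assume $|\sigma_A|\leq4r_0$. By \eqref{level}, $u_A=\sigma_A+O(\alpha')$ unless all three players of $A$ hold pieces in the special segment.

Suppose first that the special segment contains a piece $\Pi$ of length at most $g/10$. All its cuts then have phases in $[-2g,2g]$. So $\Pi$ is held by a carrier. The only other piece of the segment that can be defective, or be held by $A$, is a piece that covers a port. Thus $u_A=\sigma_A+O(\alpha')$, and by \eqref{port} this other piece has deficiency $O(\alpha')$. It follows that $\Pi$ has length $O(\alpha')$ or is the first piece of the cake. In both cases it is worth $O(\alpha')$ to both teams of carriers, so $\sigma=O(\alpha')$.

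Suppose now that there is no such piece. As the levels are at least $-O(r_0)$, a stray piece held by a carrier would be the first piece of the cake. It would end at a phase in $[g,7g]$, which no piece of the first segment can change. So there is none. Three pieces in one pocket would bring the lifted phase below $-3/2$. So again $u_A=\sigma_A+O(\alpha')=O(r_0)$.

Consider a defective piece of the special segment that starts at a phase $x+O(r_0)$. By (S) and (M) it is held by $A$, so it is worth $O(r_0)$. Hence it covers a port with deficiency $O(r_0)$, or it ends on a negative atom. Up to $O(g)$, such an atom has phase $-\delta$, $5\delta$, or $1/2$. After the first two, the pocket has been left and no piece of the segment can be defective, by (S), (M), and $d_A=3\delta+O(g)$. The segment would then end at the wrong phase.

So some piece held by $A$ goes from the left end of a port to the atom in its middle. The next defective piece can only be the following piece. It is held by $A$ and ends at the right end of the port, and no later piece of the segment is defective. By \eqref{level} these two pieces are worth $\sigma_A+O(\alpha')$ together. Thus $2u_A=\sigma_A+O(\alpha')$, whence $\sigma_A=O(\alpha')$ and the claim follows.
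\end{proof}

By the claim, $\clip{\sigma_A-\sigma_B}_{[-\Delta,\Delta]}\geq|\sigma|-C'\alpha'$ for an absolute constant $C'$ that does not depend on $K$. Hence
$$\Psi\geq K^2\alpha+K(|\sigma|-C'\alpha)-|\sigma|-2\alpha-O(\nu)\geq r-O(\nu)$$
if $K$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planar}]
Let $z$ be the state of an envy-free division. By Lemma~\ref{wire}, if $r\geq r_0$ and $E_{\rm wire}(z)\neq1$, then $z$ is within $O(n^{-7})$ of a wire $W_k$ and $E_{\rm wire}(z)=\gamma(\chi(\xi_k))$. In particular $|E_{\rm wire}(z)|=1$ whenever $r\geq r_0$. We show that the three maps agree at $z$ wherever they are interpolated.

Suppose $r_0\leq r\leq2r_0$. If $|t|>2t_0$, then $E_{\rm hub}=E_{\rm wire}=1$. Otherwise we may assume that the division has left type. Then $\Psi>\omega$ by Lemma~\ref{hub}, and $E_{\rm hub}=\gamma(\chi(t+t_0))$. If $|t+t_0|\leq n^{-7}$, the left home is at rest and we have a $k$-division with $k\leq m$. It satisfies $\beta\approx0$ and $\ell\geq r_0/3$, so $z$ is within $O(n^{-7})$ of $W_k$. Since $\xi_k=t+t_0$ there, the two maps agree. If $|t+t_0|>n^{-7}$, then $E_{\rm hub}=1$. Also $E_{\rm wire}=1$, for otherwise Lemma~\ref{wire} would give a $k$-division with $k>m$.

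Suppose $\sigma\geq1/2$. Both homes are at rest, so Lemma~\ref{hungry} applies. In case (a) of that lemma, the absence of selected pieces gives $|x-a_k|\geq w-O(\nu)$ for $0<k<N$. In both cases, a term of $T$ is therefore not an integer only if $(x,y)$ is within $O(n^{-7})$ of the corresponding door $k$. There we have $T\equiv\chi(\xi_k)$ modulo $1$. If moreover $\sigma\leq1$, then $z$ is within $O(n^{-7})$ of $W_k$, by Lemma~\ref{count}(a). Away from the doors $T$ is an integer, and $E_{\rm wire}=1$ by Lemma~\ref{wire}. Since $\gamma$ has period $1$, we get $E_{\rm wire}(z)=E_{\rm top}(z)$ for $1/2\leq\sigma\leq1$. We also see that $T=0$ if $t\approx-1+3g$ and that $T=n$ if $t\approx1-3g$.

It follows that $|E(z)|=1$ if $\sigma\leq1$. In that case Lemma~\ref{computer}(c) gives $\Re E(z)\leq1/10$, so $E(z)\neq1$. Thus $\sigma$ is not near its minimum, and $t$ is not near an end of its range. Lemma~\ref{computer}(c) now gives $|E(z)|\leq1/5$, a contradiction.

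So $\sigma>1$ and $E(z)=H(\sigma-1,T)$. Since $\Re E(z)\geq-1/10$ and $H(1,T)=-1$, the coordinate $\sigma$ is not within $2^{-n}$ of its maximum. Hence $|\Re E(z)|\leq1/10$. If $t$ is near its minimum, then $T=0$ and $\Im E(z)\geq0$. If it is near its maximum, then $T=n$ and $\Im E(z)\leq0$. So $|\Im E(z)|\leq1/10$ in all cases, and $(\sigma-1,T)$ is the required point.
\end{proof}

\section{Proof of the main theorem}

Hardness follows from Theorem~\ref{planar} and the next lemma.

\begin{lemma}\label{embed}
Given an instance of \textsc{Partition-mod-$p$} and $n=p^k$, one can find, in time polynomial in $k$ and in the size of the instance, either a solution or an admissible map $H$ such that every point with $|H|\leq1/2$ yields a solution.
\end{lemma}

\begin{proof}
We may assume that the smallest element $x_0$ of $X$ lies on a cycle of length $p$. Let $V_0$ consist of the cycles of length $p$, with sign $+1$, and of the $p$-tuples of consecutive integers that partition $X\setminus\{x_0\}$, with sign $-1$. An element of $[p]\times V_0$ designates an element of $X$, by its rank in the cycle or tuple. Exchanging two elements that designate the same element of $X$ defines an involution, which reverses the sign of every point that it moves. One fixed point designates $x_0$ and has sign $+1$. All the others designate solutions.

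Let $V=V_0^k$, with the product sign, and identify $([p]\times V_0)^k$ with $\{0,\dots,n-1\}\times V$. Apply the involution to the first coordinate that does not designate $x_0$. This is again an involution that reverses the sign of every point that it moves. It has a known fixed point $Z^*$ of sign $+1$, and each other fixed point contains a solution.

Encode the elements of $V$ by integers $0\leq v<2^q$, and identify $(j,v)$ with the point $Z=j+(v+\frac12)2^{-q}$ of $[0,n]$. Let $Z(u)$ start at $Z$ and move at unit speed toward its partner, until the two meet and stop. Fixed points do not move. With $\chi_0(u)=\clip{\frac12+2^{q+2}u}_{[0,1]}$, put
$$h_u(T)=\sum_Z\operatorname{sign}(Z)\,\chi_0\big(T-Z(u)\big),\qquad 0\leq u\leq n.$$
Pairs that have met cancel. Any other term is an integer unless $Z$ is within $2^{-q-3}$ of $T$ or of $T\pm u$. So $\exp(2\pi\mathrm i h_u(T))$ is $O(2^q)$-Lipschitz and can be evaluated in polynomial time. For $u=0$ it has period $1$, since the sign of $(j,v)$ does not depend on $j$.

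We define $H$ as the concatenation of three homotopies. The first is $\exp(2\pi\mathrm i h_u)$ for $0\leq u\leq n$. The second is the linear interpolation in $\mathbb C$ from $\exp(2\pi\mathrm i h_n)$ to $\exp(2\pi\mathrm i\chi_0(T-Z^*))$. The third is $\exp\big(2\pi\mathrm i((1-u)\chi_0(T-Z^*)+u/2)\big)$ for $0\leq u\leq1$. This map is admissible. Its modulus is $1$, except in the second homotopy when $T$ is within $2^{-q-3}$ of a fixed point other than $Z^*$.
\end{proof}

For membership we combine path-following with the observation of Avvakumov and Karasev~\cite{AK} that a division with $j$ nonempty pieces has $\binom nj$ representatives in the simplex.

\begin{proof}[Proof of Theorem~\ref{main}]
Take an instance of \textsc{Partition-mod-$p$}. The map of Lemma~\ref{embed} has size $s$ polynomial in the size of the instance and in $\log n$. So we can choose a power $n$ of $p$, polynomially bounded, with $n\geq s^C$. Theorem~\ref{planar} then proves hardness, with all but $40$ densities positive.

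We turn to membership. It is enough to find a division with envy at most $\varepsilon$, for a suitable $\varepsilon$ with polynomially many bits. Indeed, fix its assignment and, for each cut, an interval on which all densities are constant. Minimizing the largest envy is then a linear program. Its optimal value has bit length bounded by a polynomial in the input size, so it is $0$ if $\varepsilon$ is small enough.

Scale the cake to $[0,1]$ and represent the cuts by the vector of the lengths of the pieces, which lies in the simplex $\Delta^{n-1}$. Take Kuhn's triangulation in the coordinates of the cuts, with an exponentially small mesh. It is compatible with the order-preserving identifications between faces of the same dimension. At a vertex, each player puts a unit weight on the leftmost of her best nonempty pieces, unless she strictly prefers an empty piece. In that case she spreads the weight equally over the empty pieces. Let $f\in\R^n$ be the vector of total weights, and extend all weights affinely. If $f=\one$ at some point, the weights form a doubly stochastic matrix there. A permutation in its support gives a division with envy at most $\varepsilon$.

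For $v\in\R^n$ write $v=v^+-v^-$ for the decomposition into positive and negative parts. The set $Y=\{v\colon v^+\in\Delta^{n-1}\}$ projects homeomorphically onto $\R^n/\R\one$. It is subdivided into cells, one for each nonempty $I\subseteq[n]$ and each full-dimensional simplex of the face with support $I$; in this cell the coordinates outside $I$ are arbitrary nonpositive numbers. For an infinitesimal $\vartheta>0$, the map
$$G\colon Y\to\R^n/\R\one,\qquad G(v)=f(v^+)-v^-+(\vartheta,\vartheta^2,\dots,\vartheta^n)$$
is affine on each cell and transverse to the ray spanned by the first unit vector $e_1$. The preimage of this ray is thus a disjoint union of polygonal paths and cycles. By the index theorem of Eaves and Scarf~\cite{ES}, these have an orientation that is computed in each cell from the sign of a determinant. A zero of $G$ is a head or a tail according to the sign of the Jacobian of $G$. The preimage is bounded where $v^+\neq e_1$, and where $v^+=e_1$ it is a single ray. We obtain a directed graph, computable locally in polynomial time, whose unbalanced vertices are one vertex at infinity and the zeros of $G$.

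Consider a zero $v$, in a cell with support $I$. If $v^-$ vanishes at $\vartheta=0$, then $f(v^+)=\one$ there and we have a solution. Otherwise $I\neq[n]$. On this face $f$ has equal coordinates outside $I$, so at $\vartheta=0$ the coordinates of $v^-$ outside $I$ are equal and positive.

Let $|I'|=|I|$. The order-preserving identification of the two faces carries $(f_i)_{i\in I}$ to $(f_i)_{i\in I'}$ and preserves the order of the infinitesimals. So the corresponding cell with support $I'$ contains a zero of the same kind. The derivative of $G$ is the identity on the span of the unit vectors outside $I$, and on the quotient it is the derivative of $(f_i)_{i\in I}$ modulo constants. Hence the two zeros have the same Jacobian.

The cyclic group of order $n$ acts on the nonempty proper subsets of $[n]$. As $n$ is a power of $p$, every orbit has size divisible by $p$. An orbit can be listed in polynomial time and split canonically into groups of $p$ subsets. Merge the $p$ corresponding zeros into one vertex, which then has imbalance $\pm p$. Apart from the vertex at infinity, every vertex that is unbalanced modulo $p$ now yields a solution. This reduces our problem to \textsc{Imbalance-mod-$p$}.
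\end{proof}

\end{document}
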